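\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{defn}[teor]{Definition}

\newcommand{\A}{\mathscr{A}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\der}{\mathbf{D}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SO}{SO}

\begin{document}
\title[Irrational cubic fourfolds containing a plane]{Irrational cubic fourfolds containing a plane with a decomposition of the diagonal}
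\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that irrational cubic fourfolds with universally trivial $\CH_0$ are dense among the cubic fourfolds containing a plane, and also among those whose associated sextic is nodal. The same holds for Verra fourfolds. The proof turns isogenies of the associated twisted K3 surface into cycles on the square of the variety of lines. The product of three such cycles decomposes the diagonal.
\end{abstract}
\maketitle

\section{Introduction}

Let $Y\subset\P^5$ be a smooth cubic fourfold with hyperplane class $h$. We write $H$ for the lattice $H^4_{prim}(Y,\Z)$, $N(Y)$ for the lattice of integral Hodge classes of degree four, and $T(Y)$ for the orthogonal complement of $N(Y)$. The cubic fourfolds containing a plane $A$ form the Hassett divisor $\Cs_8$. Projection from $A$ fibres such a cubic in quadric surfaces, with a sextic as discriminant. The Kuznetsov component $\T_Y=\langle\sO_Y,\sO_Y(1),\sO_Y(2)\rangle^\perp$ is then the derived category of a twisted K3 surface,
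\begin{equation}\label{eq:KM}
\T_Y\cong\der^b(S^+,\A).
\end{equation}
This is due to Kuznetsov \cite{Ku} for a smooth sextic and to Moschetti \cite{Mo} for a nodal one, and these are the only two cases.

The equivalence (\ref{eq:KM}) was motivated by the rationality problem. On $\Cs_8$ that problem has now been settled: following Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY} and Gu\'er\'e \cite{Gu}, Singh \cite{Si} showed that a cubic fourfold containing a plane is rational exactly when it has an associated K3 surface. Stable rationality is still open. A stably rational variety has \textit{universally trivial} $\CH_0$, that is, $\CH_0(Y_k)=\Z$ for every field $k\supset\C$. The failure of this property is how Engel, de Gaay Fortman and Schreieder \cite{EGS} proved that the very general cubic threefold is not stably rational. The corresponding question on $\Cs_8$ goes back to Auel, Colliot-Th\'el\`ene and Parimala \cite{ACP}, and the main positive result is due to Voisin.

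\begin{teor}[\cite{Vo17}]\label{thm:voisin}
Let $Y$ be a smooth cubic fourfold and $y\in Y$ a point. Then $\CH_0(Y)$ is universally trivial in each of the following cases.
\begin{enumerate}[\upshape(i)]
\item The cycle $\Delta_Y-Y\times y$ is homologous to an integral cycle supported on $D\times Y$, for some closed $D\subsetneq Y$.
\item $Y$ lies in a Hassett divisor $\Cs_d$ with $4\nmid d$.
\end{enumerate}
\end{teor}

Call a lattice \textit{doubly even} if the square of each of its vectors is divisible by $4$. Part (ii) leaves out precisely the cubics for which $N(Y)\cap H$ is doubly even. These include the very general member of $\Cs_8$, and all of them are irrational (Lemma \ref{lem:irr}). Their obstruction to rationality lives at the prime $2$, as does any obstruction to universal triviality of $\CH_0$. Do the two obstructions agree? We show that they do not.

\begin{teor}\label{thm:main}
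Let $Y_0$ be a smooth cubic fourfold containing a plane $A$. Let $M\subset N(Y_0)$ be a primitive sublattice of rank $3$, $5$, $7$ or $9$ containing $h^2$ and $[A]$. Then there are arbitrarily small deformations $Y$ of $Y_0$ in $\Cs_8$ such that $N(Y)=M$ and $\CH_0(Y)$ is universally trivial. They are irrational if $M\cap H$ is doubly even.
\end{teor}

A \textit{Verra fourfold} is a double cover of $\P^2\times\P^2$ branched along a smooth divisor of bidegree $(2,2)$. Verra fourfolds and cubics containing a plane are the two types of quadric surface bundles over $\P^2$ whose stable rationality is left open in \cite{Sc}.

\begin{cor}\label{cor:dense}
Irrational fourfolds with universally trivial $\CH_0$ are dense, for the Euclidean topology, in each of the following families: the divisor $\Cs_8$, the locus in $\Cs_8$ where the sextic is nodal, and the family of Verra fourfolds.
\end{cor}

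We know of no earlier example of an irrational cubic fourfold containing a plane with universally trivial $\CH_0$. The decomposition of the diagonal comes from the following criterion, in which $\Z_{(2)}$ is the ring of rational numbers with odd denominator.

\begin{teor}\label{thm:criterion}
Let $Y$ be a smooth cubic fourfold containing a plane and let $w$ be a Hodge isometry of $H\otimes\Z_{(2)}$. Let $g_w\in\FF_2[x]$ be the product of those irreducible factors of the characteristic polynomial of $w$ modulo $2$ that occur with odd multiplicity. If $\deg g_w\geq3$, then $\CH_0(Y)$ is universally trivial.
\end{teor}

These results fall short of the stable rationality problem itself. Our examples have complex multiplication and form a countable set. We do not decide whether they are stably rational, nor whether the very general member of $\Cs_8$ has universally trivial $\CH_0$.

Several ingredients have earlier sources. Rational Hodge isometries of K3 surfaces are algebraic by Buskin \cite{Bu}, and Huybrechts \cite{Hu19} factored them through twisted derived equivalences. Proposition \ref{prop:isogeny} adapts his idea so as to keep the algebra $\A$ and avoid even denominators. Shen \cite{Sh} related the decomposition of the diagonal of $Y$ to two-dimensional cycles on the square of the variety of lines. Products of codimension two cycles on that square were studied by Shen and Vial \cite{SV}.

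\textbf{The plan of the paper.} Section \ref{sec:prel} collects facts on lattices and twisted K3 surfaces. Section \ref{sec:context} builds a decomposition of the diagonal from cycles of codimension two on the square of the variety of lines. Section \ref{sec:isometry} constructs these cycles and proves Theorem \ref{thm:criterion}, Theorem \ref{thm:main} and Corollary \ref{cor:dense}. The ground field is $\C$.

\section{Preliminaries}\label{sec:prel}

\subsection{Lattices modulo two and irrationality}
For an even lattice $L$, give $\bar L=L/2L$ the quadratic form $q(x)=x^2/2\bmod 2$. Since $H\cong A_2\oplus U^2\oplus E_8^2$, the space $\bar H$ is nondegenerate of dimension $22$ with Arf invariant $1$. The K3 lattice gives a space of the same dimension with Arf invariant $0$. Let $K$ and $T$ be primitive sublattices of either lattice, each the orthogonal complement of the other. Then $\bar T=\bar K^\perp$, so the radical of the bilinear form on $\bar T$ is
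\begin{equation}\label{eq:rad}
\operatorname{rad}\bar T=\bar T\cap\bar K.
\end{equation}

\begin{teor}[\cite{Gu}]\label{thm:guere}
If a smooth cubic fourfold $Y$ is rational, then $T(Y)$ is isometric, up to the sign of the form, to the transcendental lattice of a projective K3 surface.
\end{teor}

\begin{lemma}\label{lem:irr}
If $K=N(Y)\cap H$ is doubly even, then $Y$ is irrational.
\end{lemma}
\begin{proof}
Put $T=T(Y)$. The form $q$ vanishes on $\bar K$. Hence $\operatorname{rad}\bar T=\bar K$, and $\bar T/\operatorname{rad}\bar T=\bar K^\perp/\bar K$ has the Arf invariant of $\bar H$, namely $1$. If $Y$ were rational, then $T$ with the opposite form would embed primitively in the K3 lattice, with a complement $K'$ of the same rank as $K$. By (\ref{eq:rad}) and a comparison of dimensions, $\operatorname{rad}\bar T=\bar K'$. The same quotient would then have Arf invariant $0$.
\end{proof}

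\subsection{Twisted K3 surfaces and Mukai lattices}\label{sec:twisted}
Let $S$ be a projective K3 surface. A class $B\in H^2(S,\Q)$ determines a Brauer class $\alpha_B$. It also determines a Hodge structure $\widetilde H(S,B,\Z)$ on the Mukai lattice $H^*(S,\Z)$, with period $\exp(B)\sigma=\sigma+B\wedge\sigma$, where $\sigma$ spans $H^{2,0}(S)$. An \textit{orientation} of a Mukai lattice is an orientation of its positive definite four-dimensional real subspaces. We use the following facts.

\begin{enumerate}[(a)]
\item There is a twisted Chern character $\ch^B:K_0(S,\alpha_B)\to H^*(S,\Z)$. It satisfies $\ch^{B+C}(E\otimes G)=\ch^B(E)\ch^C(G)$, and $\exp(-B)\ch^B(E)$ is a sum of Hodge classes. Classes of twisted kernels act on cohomology, compatibly with convolution \cite{HS05}.
\item Every orientation preserving Hodge isometry $\widetilde H(S,B,\Z)\cong\widetilde H(S',B',\Z)$ is induced by a Fourier--Mukai equivalence $\der^b(S,\alpha_B)\cong\der^b(S',\alpha_{B'})$ \cite{HS06}.
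\item The lattice $\Lambda=K_{top}(\T_Y)$ is even and unimodular of signature $(4,20)$, and carries a Hodge structure of K3 type. It contains a lattice $A_2$ of Hodge classes, and the Mukai vector identifies $A_2^\perp$ with $H$ up to the sign of the form. The Mukai vectors of $A_2$, $\sO_Y$, $\sO_Y(1)$ and $\sO_Y(2)$ span $\Q[h]\subset H^*(Y,\Q)$ \cite[Section 2]{AT}.
\item The equivalence (\ref{eq:KM}) is of Fourier--Mukai type \cite{CS} and induces a Hodge isometry $\kappa_0:\Lambda\to\widetilde H(S^+,B_0,\Z)$ for a suitable $B_0$ \cite[Section 3]{Hu17}.
\end{enumerate}

\section{The geometric context}\label{sec:context}

In this section $Y$ is any smooth cubic fourfold. Let $F$ be its variety of lines and let $F\xleftarrow{p}P\xrightarrow{\rho}Y$ be the universal line. By Beauville and Donagi \cite{BD}, the map $\varphi=p_*\rho^*:H\to H^2(F,\Z)$ takes the intersection form to minus the Beauville--Bogomolov form. The Fujiki relation therefore reads
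\begin{equation}\label{eq:fujiki}
\int_F\prod_{i=1}^4\varphi(x_i)=(x_1,x_2)(x_3,x_4)+(x_1,x_3)(x_2,x_4)+(x_1,x_4)(x_2,x_3).
\end{equation}
Let $(e_i)$ and $(e_i^\vee)$ be dual bases of $H_\Q$. For $a\in\operatorname{End}(H_\Q)$, write $a^t$ for the adjoint, and put
$$t_a=\sum_ie_i^\vee\otimes a(e_i),\qquad\gamma_a=(\varphi\otimes\varphi)(t_a)\in H^4(F\times F,\Q).$$
Let $\sR$ be the $\Z_{(2)}$-module of those $a$ for which $\gamma_a$ is the class of an element of $\CH^2(F\times F)\otimes\Z_{(2)}$.

\begin{lemma}\label{lem:R}
The identity lies in $\sR$. If $\xi\in K_0(Y\times Y)$ has $\ch(\xi)=t_a$, then $a\in\sR$.
\end{lemma}
\begin{proof}
The cycle
$$\pi=\Delta_Y-\tfrac13\sum_{i=0}^4h^i\times h^{4-i}$$
has class $t_1$, so $(p\times p)_*(\rho\times\rho)^*\pi$ has class $\gamma_1$. For the second statement, put $\eta=(p\times p)_!(\rho\times\rho)^*\xi$. By Grothendieck--Riemann--Roch, $\ch(\eta)$ vanishes in cohomological degrees below four, and $\ch_2(\eta)=\gamma_a$. So the integral cycle $-c_2(\eta)$ has class $\gamma_a$.
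\end{proof}

\begin{lemma}\label{lem:triple}
Suppose that $a,b,a^t,b^t$ commute with each other. Then for $x,y\in H_\Q$,
$$\int_{F\times F}\gamma_a\gamma_b\gamma_1\cdot(\varphi(x)\otimes\varphi(y))=(\mu x,y),$$
where
$$\mu=\tr(a^tb)+\tr(a)\,b+\tr(b)\,a+2(ab+ab^t+a^tb).$$
\end{lemma}
\begin{proof}
Denote the four-linear form (\ref{eq:fujiki}) by angle brackets. For any three endomorphisms $a,b,c$, the integral of $\gamma_a\gamma_b\gamma_c\cdot(\varphi(x)\otimes\varphi(y))$ is
$$\sum_{i,j,k}\langle x,e_i^\vee,e_j^\vee,e_k^\vee\rangle\,\langle y,ae_i,be_j,ce_k\rangle.$$
The term $(x,e_i^\vee)(e_j^\vee,e_k^\vee)$ of the first bracket contributes
$$\sum_j\langle y,ax,be_j,ce_j^\vee\rangle=\bigl((\tr(b^tc)+bc^t+cb^t)\,ax,\ y\bigr).$$
The other two terms give the cyclic permutations of this expression in $a,b,c$. Add the three and set $c=1$.
\end{proof}

For $a=b=1$ one gets $\mu=72$, which is even. An isometry supplies endomorphisms with better traces.

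\begin{prop}\label{prop:diagonal}
Let $u$ be an isometry of $H\otimes\Z_{(2)}$ such that $u^k\in\sR$ for all $k\in\Z$, and define $g_u$ as in Theorem \ref{thm:criterion}. If $\deg g_u\geq3$, then $\CH_0(Y)$ is universally trivial.
\end{prop}
\begin{proof}
The algebra $R=\FF_2[x]/(g_u)$ is a product of fields in which $x$ is invertible. Since $u^t=u^{-1}$ has the same characteristic polynomial as $u$, the substitution $x\mapsto x^{-1}$ defines an involution $f\mapsto f^*$ of $R$. Factors of even multiplicity do not contribute to traces modulo $2$, so
$$\tr f(u)\equiv\Tr_{R/\FF_2}(f)\pmod 2\qquad\text{for }f\in\Z[x,x^{-1}].$$
As $\dim R\geq3$, there is $f_1\in R\smallsetminus\FF_2$ of trace zero. The trace form of $R$ is nondegenerate, and $1$ and $f_1^*$ are linearly independent. So there is $f_2\in R$ with $\Tr f_2=0$ and $\Tr(f_1^*f_2)=1$. Lift $f_1,f_2$ to $\Z[x]$ and put $a=f_1(u)$ and $b=f_2(u)$. These belong to $\sR$. The endomorphism $\mu$ of Lemma \ref{lem:triple} preserves $H\otimes\Z_{(2)}$ and satisfies
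\begin{equation}\label{eq:mu}
\mu\equiv1\pmod2.
\end{equation}

Choose $Z\in\CH_2(F\times F)\otimes\Z_{(2)}$ of class $\gamma_a\gamma_b\gamma_1$, and put
$$W=(\rho\times\rho)_*(p\times p)^*Z\in\CH_4(Y\times Y)\otimes\Z_{(2)}.$$
Let $\I\subset H^8(Y\times Y,\Q)$ be the $\Z_{(2)}$-span of the classes of cycles supported on $D\times Y$ for some closed $D\subsetneq Y$. It is stable under $W'\mapsto\Gamma\circ W'$ for every $\Gamma\in\CH_4(Y\times Y)\otimes\Z_{(2)}$. A family of lines of dimension at most two does not cover $Y$, so $[W]\in\I$.

One has $W\circ(h^i\times h^{4-i})=h^i\times W_*(h^{4-i})$. For $i>0$ the class of this cycle lies in $\I$. For $i=0$ it vanishes, because $h^4$ can be moved off any proper closed subset. Hence $[\pi\circ W\circ\pi]\in\I$. By the projection formula and Lemma \ref{lem:triple}, this class is $t_\mu$. It follows that $t_{\mu^k}\in\I$ for all $k\geq1$.

By (\ref{eq:mu}), $\det\mu$ is a unit in $\Z_{(2)}$. The Cayley--Hamilton theorem then writes $1$ as a $\Z_{(2)}$-combination of positive powers of $\mu$. So $[\pi]\in\I$, and therefore $[\Delta_Y-Y\times y]\in\I$. In other words, an odd multiple of $\Delta_Y-Y\times y$ is homologous to an integral cycle supported on some $D\times Y$. The same is true of twice this cycle, because $Y$ has a unirational parametrization of degree two (see the introduction of \cite{Vo17}). Theorem \ref{thm:voisin}(i) now applies.
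\end{proof}

\section{Cubic fourfolds in $\Cs_8$ with a Hodge isometry}\label{sec:isometry}

From now on $Y$ contains a plane. The equivalence (\ref{eq:KM}) enters through the following statement.

\begin{prop}\label{prop:isogeny}
If $w$ is a Hodge isometry of $H\otimes\Z_{(2)}$, then $w^2\in\sR$.
\end{prop}

Put $V=\Lambda\otimes\Q$, oriented by means of $\kappa_0$. The Hodge classes of $V$ span a space with two positive directions. By (d), this space contains isotropic vectors $e_+,e_-$ with $(e_+,e_-)\neq0$, namely the preimages of the point class and of $\exp(B_0)$. For $e=e_\pm$, let $U_e$ be the group of isometries of $V$ that fix $e$ and act trivially on $e^\perp/e$. It is a vector group. A lattice $\Lambda'\subset V$ is called \textit{admissible} if it is even and unimodular of rank $24$ and $\Lambda'\otimes\Z_2=\Lambda\otimes\Z_2$.

\begin{defn}
A model of an admissible lattice $\Lambda'$ is a triple $(S,B,\kappa)$, where $S$ is a projective K3 surface, $B\in H^2(S,\Q)$, and $\kappa:\Lambda'\to\widetilde H(S,B,\Z)$ is an orientation preserving Hodge isometry. Write $\Lambda'\rightsquigarrow\Lambda''$ if the two lattices have models $(S',B',\kappa')$ and $(S'',B'',\kappa'')$ such that an odd multiple of the rational isometry $\kappa''\kappa'^{-1}$ is induced by a class in $K_0(S'\times S'',\alpha_{B'}^{-1}\boxtimes\alpha_{B''})$.
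\end{defn}

By (b), the condition does not depend on the choice of models. By (a), the relation $\rightsquigarrow$ is then transitive.

\begin{proof}[Proof of Proposition \ref{prop:isogeny}]
Extend $w$ to $V$ by the identity on $A_2$, and put $u=w^{-2}$. Since $A_2$ has odd discriminant, $u$ preserves $\Lambda\otimes\Z_2$. So $u\Lambda$ is admissible. Being a square, $u$ preserves the orientation and has trivial determinant and spinor norm.

We claim that $\Lambda\rightsquigarrow u\Lambda$. The two lattices differ at finitely many odd primes $\ell$. By a theorem of Eichler \cite[Section 3]{Ei}, the kernel of the spinor norm in $\SO(V\otimes\Q_\ell)$ is generated by $U_{e_+}(\Q_\ell)$ and $U_{e_-}(\Q_\ell)$. Let $\Lambda'$ be admissible and let $g_\ell\in U_e(\Q_\ell)$. Strong approximation in the vector group $U_e$ gives $g\in U_e(\Q)$ such that $g\Lambda'$ agrees with $g_\ell(\Lambda'\otimes\Z_\ell)$ at $\ell$ and with $\Lambda'$ at every other prime. So $u\Lambda$ is reached from $\Lambda$ by finitely many steps $\Lambda'\mapsto g\Lambda'$ of this kind. The claim follows from Lemma \ref{lem:step} below.

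Since $u$ is a Hodge isometry, $(S^+,B_0,\kappa_0u^{-1})$ is a model of $u\Lambda$. The claim therefore gives a twisted class on $S^+\times S^+$ inducing $m\,\kappa_0w^2\kappa_0^{-1}$, with $m$ odd. Subtract $m$ times the class of the identity kernel. Then convolve with the kernels of the projection $\der^b(Y)\to\T_Y\cong\der^b(S^+,\A)$ and of the inclusion in the other direction. This produces a class $\xi\in K_0(Y\times Y)$.

By (c), $\xi$ acts as $m(w^2-1)$ on $H_\Q$ and as zero on its orthogonal complement $\Q[h]$. Its Mukai vector is thus $t_{m(w^2-1)}$. As $h$ annihilates $H$, this is also $\ch(\xi)$. Lemma \ref{lem:R} gives $w^2\in\sR$.
\end{proof}

\begin{lemma}\label{lem:model}
For every admissible lattice $\Lambda'$ and for $e=e_\pm$, there is a model $(S,B,\kappa)$ of $\Lambda'$ with $\kappa(e)\in H^4(S,\Q)$.
\end{lemma}
\begin{proof}
Rescale $e$ to be primitive in $\Lambda'$. Then $e^\perp/e$ is a K3 lattice with a Hodge structure of K3 type, and it contains a Hodge class of positive square. By surjectivity of the period map it is $H^2(S,\Z)$ for a projective K3 surface $S$. Choosing a hyperbolic plane of $\Lambda'$ through $e$ gives an isometry $\kappa:\Lambda'\to H^*(S,\Z)$. It sends $e$ to the point class and the period to a class $(0,\sigma,z)$ with $z\in\C$.

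A multiple of the other vector among $e_\pm$ is sent to a rational class $(1,B,s)$. This class is orthogonal to the period, so $z=B\cdot\sigma$. Hence $\kappa$ is a Hodge isometry onto $\widetilde H(S,B,\Z)$. If it reverses the orientation, compose it with $-1$ on $H^2(S,\Z)$ and replace $B$ by $-B$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\Lambda'$ be admissible and let $g\in U_e(\Q)$ preserve $\Lambda'\otimes\Z_2$. Then $\Lambda'\rightsquigarrow g\Lambda'$.
\end{lemma}
\begin{proof}
Take a model $(S,B,\kappa)$ as in Lemma \ref{lem:model}. Then $\kappa g\kappa^{-1}$ is multiplication by $\exp(-C)$ for some $C\in H^2(S,\Z_{(2)})$. The triple $(S,B+C,\exp(C)\kappa)$ is a model of $g\Lambda'$. It suffices to find a class in $K_0(S,\alpha_C)$ whose twisted Chern character is an odd multiple of $\exp(C)$, since tensoring with it induces the required map.

The class $\alpha_C$ has odd order, so its index at the generic point of $S$ is odd. Reflexive twisted sheaves on a smooth surface are locally free. Hence there is a locally free $\alpha_C$-twisted sheaf $G$ of odd rank. Since $H^2(S,\Z)$ is even, $\exp(-C)$ lies in $H^*(S,\Z_{(2)})$. By (a), $\exp(-C)\ch^C(G)$ belongs to the ring of Hodge classes with coefficients in $\Z_{(2)}$. It is a unit there because its rank is odd. An odd multiple of its inverse is $\ch(\zeta)$ for some $\zeta\in K_0(S)$. The class $[G]\cdot\zeta$ has the required character.
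\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Put $u=w^2$. Proposition \ref{prop:isogeny}, applied to the powers of $w$, shows that $u^k\in\sR$ for all $k\in\Z$. Squaring permutes the roots of a polynomial over $\FF_2$ and preserves their multiplicities. Hence $g_u=g_w$, and Proposition \ref{prop:diagonal} applies.
\end{proof}

To produce examples we choose the isometry first, and then take one of its eigenvectors as the period.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $K=M\cap H$ and $T=M^\perp$. The rank $r$ of $K$ is even and at most $8$, so $T$ has even rank $n=22-r\geq14$. By the local Torelli theorem, the small deformations of $Y_0$ on which $M$ remains of type $(2,2)$ are parametrized by a neighbourhood of the period $\omega_0$ in
$$\Omega=\{[\omega]\in\P(T_\C):(\omega,\omega)=0,\ (\omega,\bar\omega)<0\}.$$
The plane deforms together with its class \cite{Vo86}, so these deformations lie in $\Cs_8$.

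The group $\SO(T_\Q)$ is a rational variety, by the Cayley transform, and hence satisfies weak approximation. We choose $w\in\SO(T_\Q)$ subject to nonempty open conditions at four places, and extend it by the identity on $K$.

\textit{The real place.} Take $w$ close to the isometry that rotates the plane $\langle\operatorname{Re}\omega_0,\operatorname{Im}\omega_0\rangle$ by a right angle and fixes its orthogonal complement. The line $[\omega_0]$ is an eigenline of that rotation for a simple eigenvalue $\pm i$. So $w$ has an eigenline $[\omega]$ as close to $[\omega_0]$ as we wish, with an eigenvalue whose square is not $1$. Then $(\omega,\omega)=0$, and so $[\omega]\in\Omega$.

\textit{The prime $2$.} Since $H\otimes\Z_2$ is unimodular, the discriminant group of $T\otimes\Z_2$ is generated by $r$ elements. So $T\otimes\Z_2$ has an even unimodular orthogonal summand of rank at least $n-r\geq6$. Over $\Z_2$, an even unimodular lattice is isometric to $U^k$ or $U^{k-1}\oplus A_2$. Moreover $U^2\cong A_2^2$ and $A_4\cong U\oplus A_2$. Hence $A_4\otimes\Z_2$ is an orthogonal summand of $T\otimes\Z_2$, and also of $H\otimes\Z_2$.

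Let $c$ act as a Coxeter element on this summand and as the identity on its complement. Take $w$ so close to $c$ that it preserves $H\otimes\Z_2$ and agrees with $c$ modulo $2$. Its characteristic polynomial on $\bar H$ is then
$$(x^4+x^3+x^2+x+1)(x+1)^{18},$$
so $\deg g_w=4$.

\textit{Two auxiliary primes.} Choose distinct odd primes $\ell_1,\ell_2$ at which $T$ is unimodular and split. The nonsplit quadratic space of dimension $2k$ over $\FF_\ell$ is $\FF_{\ell^{2k}}$ with the form $\Tr_{\FF_{\ell^k}/\FF_\ell}(z^{1+\ell^k})$. Multiplication by an element of order $\ell^k+1$ is an isometry of it, with determinant one and irreducible characteristic polynomial.

For $j=1,2$, the split space $T/\ell_jT$ is the orthogonal sum of nonsplit spaces of dimensions $2j$ and $n-2j$. By Hensel's lemma we may therefore require that $w$ preserve $T\otimes\Z_{\ell_j}$ and that its characteristic polynomial on $T/\ell_jT$ have exactly two irreducible factors, of degrees $2j$ and $n-2j$. The sets $\{2,n-2\}$ and $\{4,n-4\}$ are disjoint. Hence the characteristic polynomial of $w$ on $T_\Q$ is irreducible.

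Let $Y$ be the deformation of $Y_0$ with period $\omega$. Then $w$ is a Hodge isometry of $H\otimes\Z_{(2)}$, and $\CH_0(Y)$ is universally trivial by Theorem \ref{thm:criterion}. The Hodge classes in $T_\Q$ form a proper $w$-stable subspace, which must be zero. So $N(Y)=M$. The last assertion is Lemma \ref{lem:irr}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
\textit{The divisor $\Cs_8$.} The primitive vector $v_0=3[A]-h^2\in H$ has square $24$. Fix a class $\nu\in\bar v_0^\perp\smallsetminus\{0,\bar v_0\}$ with $q(\nu)=0$. The vectors $v\in H$ orthogonal to $v_0$ with $\bar v=\nu$ span a dense set of lines in $v_0^\perp\otimes\R$. So their orthogonal hyperplanes are dense in the period domain of $\Cs_8$. The lattice $\langle v_0,v\rangle$ is doubly even. It has odd index in its saturation, which is therefore doubly even as well. Apply Theorem \ref{thm:main} to the saturation of $\langle h^2,[A],v\rangle$.

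\textit{Nodal sextics.} The fibre over a node is a pair of planes (see \cite{Mo}). Together with $A$ they give three planes $P_1,P_2,P_3$ with
$$P_1+P_2+P_3=h^2,\qquad P_i^2=3,\qquad P_i\cdot P_j=-1\quad(i\neq j).$$
The differences $P_i-P_j$ span a doubly even lattice $A_2(4)$ and represent its three nonzero classes modulo $2$. None of them is divisible by $2$ in $H$, since a smooth cubic fourfold has no primitive Hodge class of square $2$ \cite{Vo86}. So the saturation of this lattice is doubly even. Apply Theorem \ref{thm:main} to the saturation of $\langle P_1,P_2,P_3\rangle$. The three planes deform and continue to meet along lines, so the sextic remains nodal.

\textit{Verra fourfolds.} We use birational maps to cubic fourfolds; such maps are also studied in \cite{GG}. Let $(S,f)$ be a K3 surface of degree two in a small neighbourhood of a very general one, and let $\lambda\in H^2(S,\Z)$ be different from $0$ and $f$ modulo $2$. The following is shown in \cite[Section 9]{vG} and \cite{Vo86}.
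\begin{itemize}
\item If $\lambda\cdot f$ is even, then $\alpha_{\lambda/2}$ is the Clifford class of a Verra fourfold with discriminant cover $S$. The general Verra fourfold arises in this way.
\item If $\lambda\cdot f$ is odd and $q(\lambda)=1$, then $\alpha_{\lambda/2}$ is the Clifford class of a cubic fourfold $Y$ containing a plane. Up to sign, $T(Y)=\{x\in T(S):x\cdot\lambda\text{ is even}\}$.
\end{itemize}
Take $\lambda$ of the first kind. Adding $f$ if necessary, assume $q(\lambda)=0$. Choose $D\in H^2(S,\Z)$ with $D\cdot f$ odd, $D\cdot\lambda$ even and $q(D)=1$. These are conditions modulo $2$, so the hypersurfaces on which such a $D$ is algebraic are dense.

The vector $\lambda+D$ is of the second kind, and on such a hypersurface it defines the same Brauer class as $\lambda$. A quadric surface over $\C(\P^2)$ is determined by its even Clifford algebra \cite[Section 15]{KMRT}. So along the hypersurface the Verra fourfold is birational to a cubic $Y\in\Cs_8$.

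At a very general point of the hypersurface, $N(Y)$ has rank $3$. The lattice $\langle f,D\rangle$ has odd discriminant, so $T(S)\otimes\Z_2$ is unimodular. Modulo $2$, the vector $\lambda$ is a nonzero element of $\overline{T(S)}$ with $q(\lambda)=0$. Hence $T(Y)\otimes\Z_2$ is the sum of $U(2)$ and a unimodular lattice. The radical of $\overline{T(Y)}$ therefore has dimension two, and $q$ vanishes on it. By (\ref{eq:rad}), $N(Y)\cap H$ is doubly even.

Theorem \ref{thm:main} gives a dense set of points of the hypersurface at which the cubic is irrational with universally trivial $\CH_0$. Both properties are birational invariants of smooth projective varieties, so they hold for the Verra fourfold too.
\end{proof}

\end{document}
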